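# The best constant in the Hardy inequality on irreversible Finsler manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M,F,\mathfrak m)$ be a connected Finsler manifold of dimension $n\ge2$ with a smooth positive measure. Fix $o\in M$, $p>1$ and $\beta\ne-n$, and put
$$r=d_F(o,\cdot),\qquad N=n+\beta,\qquad \gamma=N/p,\qquad p'=\frac p{p-1},\qquad H(\xi)=\max F^*(\pm\xi).$$
For open $\Omega\subset M$ define
$$\mathcal E(u)=\int r^{\beta+p}H(du)^p\,d\mathfrak m,\qquad 
\mathsf C(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega\setminus\{o\})}\frac{\mathcal E(u)}{\int r^\beta|u|^p\,d\mathfrak m}.$$
Test functions $u$ have compact support in $M\setminus\{o\}$. By approximation they may be Lipschitz. If $N>0$, all our inequalities extend to $C_c^\infty(M)$, since cutting off at radius $s$ costs $O(s^N)$. The distance $d_F(\cdot,o)$ is covered by reversing $F$, which leaves $H$ unchanged.

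### Known results

A Cartan–Hadamard manifold is simply connected and forward complete, with flag curvature $\mathbf K\le0$. On such manifolds Zhao [Z, Theorems 1.1, 1.2] proved
$$\mathcal E(u)\ge\gamma^p\int r^\beta|u|^p\,d\mathfrak m\qquad(\beta>-n)\tag{1}$$
in two cases:

- for the distance to $o$, when $p<n$ and the S-curvature is nonnegative along geodesics to $o$;
- for the distance from $o$, when $p>n$ and the S-curvature is nonpositive along geodesics from $o$.

He proved sharpness only for reversible $F$. The case $p=2=-\beta$ is also treated in [HKZ]. Sharp constants for different, sign-dependent functionals appear in [FKV, YZS].

Li and Xia [LX, Proposition 5.5] proved sharpness for $\beta=-p$ when $F^*(-dr)\le F^*(dr)$. Letting $r\to0$ shows that this condition forces the norm $F_o=F|_{T_oM}$ to be reversible.

If $H(du)$ is replaced by $F^*(du)$, the known constant is $\lambda_F^{-p}\gamma^p$, where $\lambda_F$ is the reversibility [MPV, Ka]. Kajántó [Ka] singled out sharpness in the irreversible case as an open problem. He constructed a family of metrics with radial curvature bounds over which both constants are optimal. These metrics are Euclidean at the pole.

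Thus these works leave sharpness undecided when $F_o$ is irreversible. We show that (1) can then always be strengthened.

### New results

Let $V=T_oM$, $K=\{F_o\le1\}$ and $\Sigma=\partial K$. Let $\mu$ be the cone probability measure on $\Sigma$, so that $dx=n|K|r^{n-1}dr\,d\mu(\omega)$ for $x=r\omega$. Define
$$\Lambda=\inf\left\{\frac{\int_\Sigma H_o(dU)^p\,d\mu}{\int_\Sigma U^p\,d\mu}\ :\ U\in C^1(V\setminus0),\ U>0,\ U(sx)=s^{-\gamma}U(x)\ \text{for } s>0\right\}.$$
This number depends only on $p$, $\beta$ and $F_o$.

Our general hypothesis is that, for some continuous $D\ge0$ on $M\setminus\{o\}$,
$$\frac{r\Delta r-(n-1)}{N}\ge D\quad\text{in distributions on }M\setminus\{o\}.\tag{H}$$
For $\beta>-n$ it holds under the geometric assumptions of either of Zhao's theorems, by Laplacian comparison [Z, (3.9)]; both distances are smooth off $o$ there. For $\beta<-n$ it holds on forward complete manifolds with $\mathbf{Ric}_n\ge0$ [OS, Theorem 5.2].

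**Theorem A.** Assume (H), and let $p>1$ be arbitrary.

1. $\Lambda\ge|\gamma|^p$, with equality if and only if $F_o$ is reversible.
2. $|\gamma|^p\le\mathsf C(\Omega)\le\Lambda$ for every open $\Omega\ni o$. Moreover, $\mathsf C(\Omega)=\Lambda$ for all sufficiently small such $\Omega$.
3. If $F_o$ is irreversible, there are $R,\varepsilon>0$ such that for all $u$
$$\mathcal E(u)\ge\Lambda\int_{r<R}r^\beta|u|^p\,d\mathfrak m+\int_{r\ge R}\Big(|\gamma|^p+\varepsilon(e^{-r}+D)\Big)r^\beta|u|^p\,d\mathfrak m .\tag{2}$$
4. For open $\Omega\ni o$, we have $\mathsf C(\Omega)=|\gamma|^p$ if and only if $F_o$ is reversible or $\mathsf C(\Omega\setminus Q)=|\gamma|^p$ for every compact $Q\subset M$.

So (2) strictly strengthens (1) under the same hypotheses, and its constant $\Lambda$ is optimal. Suppose in addition that $\inf_\Omega(e^{-r}+D)>0$. This covers bounded domains, and all domains when $\mathbf K\le-k^2<0$ in Zhao's setting. Then *Zhao's constant is sharp if and only if $F$ is reversible at the single point $o$*. For example, on the Funk ball with the distance to $o$, it is sharp exactly when $o$ is the centre.

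For Berwald metrics we obtain global constants. In Theorems B and C, $(M,F)$ is a Berwald Cartan–Hadamard manifold, $\mathfrak m$ is the Busemann–Hausdorff measure, and $\beta>-n$.

**Theorem B.**

1. $\mathsf C(M)=\gamma^p$ if and only if $F$ is reversible.
2. If $1<p<n$ and $\beta=-p$, then $\mathsf C(M)=\Lambda$. That is, the following inequality holds and is sharp:
$$\int \max F^{*}(\pm du)^p\,d\mathfrak m\ge\Lambda\int\frac{|u|^p}{r^p}\,d\mathfrak m .$$

**Theorem C.** If $-p\le\beta\le\min\{0,\,n(p-1)-p\}$, then
$$\int r^{\beta+p}F^*(du)^p\,d\mathfrak m\ge\gamma^p\int r^\beta|u|^p\,d\mathfrak m\tag{3}$$
with sharp constant, and
$$\mathcal E(u)\ge\left(\frac{|\operatorname{conv}(K\cup-K)|}{|K|}\right)^{p/n}\gamma^p\int r^\beta|u|^p\,d\mathfrak m.\tag{4}$$
If $\beta<-p$ or $(\beta+1)^2>(n-1)(p-1)$, then (3) fails on some Minkowski space.

Inequality (3) removes the maximum from (1) with no loss in the constant. This agrees with Ohta's principle that sharp constants should not depend on reversibility, recently confirmed for Sobolev inequalities under nonnegative weighted Ricci curvature [Kr]. In the flat case with $\beta=-p$, (3) and (4) follow from anisotropic symmetrization [VS].

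As an example, let $M'$ be any Riemannian Cartan–Hadamard surface, and let $F=|\cdot|+b\,dt$ on $M'\times\mathbb R$, with $0<b<1$. Then $K$ is linearly equivalent to a unit ball centred at distance $b$ from the origin. For $p=2=-\beta$ the constants compare as follows.

| Energy | Previous constant | New constant |
|---|---|---|
| $F^*(du)^2$ | $\frac14\left(\frac{1-b}{1+b}\right)^2$ | $\frac14$ (sharp) |
| $\max F^*(\pm du)^2$ | $\frac14$ | $\Lambda$ (sharp), with $\Lambda\ge\frac14\left(1+\frac{3b}2\right)^{2/3}$ |

The range of $\beta$ for (3) is exact when $p=n/(n-1)$. For other $p$ we do not determine its upper endpoint.

## 2. Two tools

**Vector fields.** We use the standard vector field method (see [D]). Let $\hat F$ be the norm dual to $H$, so that $\hat F(y)\le\min F(\pm y)$. Let $Y$ be a locally bounded vector field on $M\setminus\{o\}$, and let $a:M\to[\frac12,1]$ be measurable. Young's inequality gives $pst\le as^p+(p-1)a^{1-p'}t^{p'}$. Taking $s=rH(du)$ and $t=|\gamma u|^{p-1}\hat F(Y)$ yields
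$$\int a\,r^{\beta+p}H(du)^p\,d\mathfrak m\ge|\gamma|^p\int|u|^p\Big[\frac pN\operatorname{div}_{\mathfrak m}(r^{\beta+1}Y)-(p-1)a^{1-p'}r^\beta\hat F(Y)^{p'}\Big]d\mathfrak m,\tag{5}$$
where the divergence is distributional.

**Averaging along rays.** The reduction of flat scale-invariant Hardy inequalities to a sphere is classical (see [HL]). We need the following form. Let $w\ge0$ be Lipschitz with $w^p\in C^1_c(V\setminus0)$, and set
$$U(x)=\Big(\int_0^\infty s^{N-1}w(sx)^p\,ds\Big)^{1/p}.$$
We set differentials of nonnegative functions equal to zero on their zero sets. The function $U$ is homogeneous of degree $-\gamma$, $U^p$ is $C^1$, and
$$U^{p-1}dU_x=\int_0^\infty s^Nw(sx)^{p-1}dw_{sx}\,ds.\tag{6}$$
For any sublinear $\ell\ge0$, Hölder's inequality gives
$$\ell(-dU_x)^p\le\int_0^\infty s^{N+p-1}\ell(-dw_{sx})^p\,ds.\tag{7}$$
Likewise, for $\theta>0$ the positive $C^1$ function $U_\theta=(U^p+\theta F_o^{-N})^{1/p}$ satisfies
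$$\ell(-dU_\theta)^p\le\ell(-dU)^p+\theta\,\ell(-dF_o^{-\gamma})^p.$$
Hence an inequality $\int_\Sigma\ell(-dU)^p\ge c\int_\Sigma U^p$ that holds for positive homogeneous $C^1$ functions also holds for these averages.

## 3. Proof of Theorem A

Near $o$ we use normal coordinates $x=r\omega$, with $\omega\in\Sigma$. The map $(r,\omega)\mapsto\exp_o(r\omega)$ is smooth up to $r=0$. After multiplying $\mathfrak m$ by a constant, we therefore have
$$H=(1+O(r))H_o,\qquad d\mathfrak m=J\,r^{n-1}dr\,d\mu,\tag{8}$$
where $J$ is smooth in $(r,\omega)$ up to $r=0$ and $J(0,\cdot)=1$.

**Lemma 1.** $\mathsf C(\Omega)\le\Lambda$ for all open $\Omega\ni o$, with equality if $\Omega$ is small enough.

*Proof.* Let $U$ be admissible for $\Lambda$, and let $0\le\psi\in C_c^\infty(-2,-1)$ be nonzero. Consider
$$u_T=U\,\psi(T^{-1}\log r).\tag{9}$$
By (8), the Hardy quotient of $u_T$ tends to the quotient of $U$ on $\Sigma$ as $T\to\infty$. This proves the upper bound.

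*Reduction to the tangent space.* Let $u$ be smooth and supported in $\{0<r<R\}$. The constants below do not depend on $u$ or on small $R$. By (8), $J^{1/p}H\ge(1-C_0r)H_o$. Put $w=(1-(C_0+1)r)|u|$. Then
$$rH_o(dw)\le(1-r)\,rJ^{1/p}H(du)+r\,C_1|u|.$$
Convexity of $t^p$ gives
$$(1+r)r^pH_o(dw)^p\le Jr^pH(du)^p+2C_1^pr|u|^p.$$
Also $J|u|^p\le(1+Cr)w^p$. Put $d\sigma=w^pr^{N-1}dr\,d\mu$, and $\xi=-r\,dw/w$ on $\{w>0\}$. For some constant $A>0$ we obtain
$$\mathcal E(u)-\Lambda\int r^\beta|u|^pd\mathfrak m\ge\int\big[(1+r)H_o(\xi)^p-\Lambda-Ar\big]d\sigma.\tag{10}$$

*A convexity remainder.* Let $\bar\xi\in V^*$ be the $\sigma$-mean of $\xi$ on the ray through $\omega$, and let $U$ now be the ray average of $w$. By (6), $\bar\xi=-dU_\omega/U(\omega)$. Hence
$$\langle\bar\xi,\omega\rangle=\gamma,\qquad \int H_o(\bar\xi)^pd\sigma\ge\Lambda\int d\sigma.$$
Set
$$\Theta=H_o(\xi)^p+H_o(\bar\xi)^p-2H_o\big(\tfrac12(\xi+\bar\xi)\big)^p\ge0.$$
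Jensen's inequality on each ray gives $\int H_o(\frac12(\xi+\bar\xi))^pd\sigma\ge\int H_o(\bar\xi)^pd\sigma$. Therefore $\int\Theta\,d\sigma\le\int(H_o(\xi)^p-\Lambda)\,d\sigma$.

Let $\tau=\langle\xi-\bar\xi,\omega\rangle$. Integrating $\partial_r(r^{N+1}w^p)$ gives $\int r(1-p\tau)\,d\sigma=0$. So the right side of (10) is at least
$$\int\big[\Theta+rH_o(\xi)^p-Ar(2p\tau-1)\big]d\sigma.$$

We claim this integrand is nonnegative when $R$ is small. This is clear if $\tau\le1/(2p)$. Since $\tau\le H_o(\xi)+|\gamma|$ and $p>1$, it is also clear if $H_o(\xi)\ge B$, for a constant $B=B(A,p,\gamma)$.

In the remaining case $\tau$ is bounded, and $(\xi,\bar\xi)$ lies in the closed set
$$\{H_o(\xi)\le B,\ H_o(\xi-\bar\xi)\ge1/(2p)\}.$$
On this set $\Theta>0$, because $H_o^p$ is a maximum of two strictly convex functions. Also $\Theta\to\infty$ as $\bar\xi\to\infty$, because $2^{1-p}<1$. Thus $\Theta\ge c>0$ there, and the claim follows. ∎

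**Lemma 2.** Assume (H), and let $F_o$ be irreversible. There are $\rho,\delta,\varepsilon>0$ such that
$$\mathcal E(u)-\delta\int_{r<\rho}r^{\beta+p}H(du)^pd\mathfrak m\ge\int\big(|\gamma|^p+2\varepsilon(e^{-r}+D)\big)r^\beta|u|^pd\mathfrak m.$$

*Proof.* In (5), the field $\nabla r$ leaves a surplus in the directions where $F(-\nabla r)<1$. We spread this surplus over all directions with a tangential field.

The open set $\{\omega\in\Sigma:F_o(-\omega)<1\}$ is nonempty. Choose a smooth $\chi\ge0$ supported in it, with $\int\chi\,d\mu=1$. As $\Sigma$ is closed and connected, solving a Poisson equation gives a smooth gradient field $Z$ on $\Sigma$ with
$$\operatorname{div}_\mu Z=N(1-\chi).$$
In polar coordinates, $Z$ is a field of length $O(r)$ tangent to the spheres $\{r=\text{const}\}$.

Choose $\rho,c>0$ small enough that the following hold on $\{r\le2\rho\}$: the polar coordinates are valid, $|Z\log J|\le|N|/2$, and $F(-\nabla r)\le1-c$ whenever $\omega\in\operatorname{supp}\chi$. Let $\eta(r)\in[0,1]$ be smooth, equal to $1$ for $r\le\rho$ and to $0$ for $r\ge2\rho$. For small $s>0$ put
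$$Y=f\,\nabla r+s\eta\,Z/r,\qquad f=1-sNe^{-r}\ge\tfrac12 .$$
By (H), the bracket in (5) with $a=1$ is at least $r^\beta(B_s+pfD)$, where
$$B_s=pf+ps\,re^{-r}+ps\eta\,(\tfrac12-\chi)-(p-1)\hat F(Y)^{p'}.$$

If $r\le2\rho$ and $\omega\in\operatorname{supp}\chi$, then $\hat F(Y)\le1-c+O(s)$. So $B_s\ge1+c'$ there for small $s$, with $c'>0$ fixed.

Elsewhere $\eta\chi=0$. The fibre derivative of $F$ at $\nabla r$ is $dr$, which annihilates $Z$. Hence $\hat F(Y)\le F(Y)\le f+O(s^2\eta^2)$. Since $pf-(p-1)f^{p'}=1+O((f-1)^2)$, we get
$$B_s\ge1+ps\,(re^{-r}+\eta/2)-Cs^2e^{-r}.$$
Now $re^{-r}+\eta/2\ge\min\{\rho,\frac12\}e^{-r}$. So for a fixed small $s$ we have $B_s\ge1+c''e^{-r}$ everywhere, with $c''>0$.

Finally, taking $a=1-\delta\mathbf 1_{\{r<\rho\}}$ changes $B_s$ only by $O(\delta)$, and only on $\{r<\rho\}$. Choose $\delta$ small. ∎

**Parts 1 and 2.** On $\Sigma$ we have $H_o(dU)\ge|\langle dU,\omega\rangle|=|\gamma|U$, so $\Lambda\ge|\gamma|^p$. If $F_o$ is reversible, $U=F_o^{-\gamma}$ gives equality. Otherwise Lemmas 1 and 2 give $\Lambda\ge\mathsf C(\{r<1\})>|\gamma|^p$. The bound $\mathsf C(\Omega)\ge|\gamma|^p$ is (5) with $Y=\nabla r$ and $a=1$. Lemma 1 gives the rest.

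**Part 3.** Choose $R_1<\rho$ with $\mathsf C(\{r<2R_1\})=\Lambda$. By (8), $D$ is bounded near $o$. So we may decrease $\varepsilon$ until
$$\Lambda\ge|\gamma|^p+2\varepsilon(e^{-r}+D)\quad\text{on }\{0<r\le R_1\}.$$
For large $T$ put $R=e^{-T}R_1$, and let $t$ be $T^{-1}\log(r/R)$ truncated to $[0,1]$. Define
$$(\eta_1,\eta_2)=\frac{(1-t,\ t)}{((1-t)^p+t^p)^{1/p}}.$$
Then $\eta_1^p+\eta_2^p=1$, $rH(d\eta_1)\le C\eta_2^{p-1}/T$ and $rH(d\eta_2)\le C/T$. Write $y=rH(du)$ and $z=T^{-1}|u|\mathbf 1_{\{R<r<R_1\}}$. Then, almost everywhere,
$$\begin{aligned}r^pH(d(\eta_1u))^p+(1-\delta\mathbf 1_{\{r<\rho\}})\,r^pH(d(\eta_2u))^p&\le y^p-\delta\mathbf 1_{\{r<\rho\}}(\eta_2y)^p+C\big((\eta_2y)^{p-1}z+z^p\big)\\&\le y^p+C_\delta z^p.\end{aligned}$$
Apply Lemma 1 to $\eta_1u$ and Lemma 2 to $\eta_2u$, and add. Choosing $T$ with $C_\delta T^{-p}\le\varepsilon e^{-R_1}$ gives (2).

**Part 4.** Sufficiency follows from parts 1 and 2 and monotonicity in $\Omega$. Conversely, let $F_o$ be irreversible, and take $u_j$ supported in $\Omega$ with $\int r^\beta|u_j|^pd\mathfrak m=1$ and $\mathcal E(u_j)\to|\gamma|^p$. By (2), $\int_{Q'}r^\beta|u_j|^pd\mathfrak m\to0$ for every compact $Q'$.

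Let $\zeta:M\to[0,1]$ be smooth, zero near $Q$, and equal to $1$ outside a compact set. Then $\mathcal E(\zeta u_j)^{1/p}\le\mathcal E(u_j)^{1/p}+o(1)$ and $\int r^\beta|\zeta u_j|^pd\mathfrak m\to1$. Hence $\mathsf C(\Omega\setminus Q)=|\gamma|^p$. ∎

**Example.** The second alternative in part 4 does occur under Zhao's hypotheses with $F_o$ irreversible. So the gain in (2) cannot in general be bounded below by a positive constant.

Take $g=d\varrho^2+j(\varrho)^2g_{\mathbb S^{n-1}}$, where $j$ is smooth, convex, equal to $\sinh$ on $[0,2]$, and eventually affine. Let $v\in C_c^\infty(\{\varrho<1\})$ be a nonzero linear function of the normal coordinates near $o$.

For small $s\ne0$, the metric $F=|\cdot|_g+s\,dv$ is complete, irreversible at $o$, and has the same unparametrized geodesics as $g$. It has $\mathbf K\le0$, because the perturbation lies where $g$ has curvature $-1$. The S-curvature of $\mathrm{vol}_g$ is $(n+1)s\nabla^2v(y,y)/(2F(y))$. In radial directions this vanishes near $o$ and for $\varrho\ge1$.

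Hence $\mathfrak m=e^{\phi(\varrho)}\mathrm{vol}_g$ has nonpositive S-curvature along geodesics from $o$, for a suitable nondecreasing $\phi$ that is constant near $0$ and near $\infty$. Far from $o$, $F$ is Riemannian and the polar density is asymptotic to $cr^{n-1}$. The functions $r^{-\gamma}\psi(-T^{-1}\log r)$, with $\psi$ as in (9), then give $\mathsf C(M)=\gamma^p$ for $\beta>-n$.

## 4. Berwald Cartan–Hadamard manifolds

From now on we assume the hypotheses of Theorems B and C.

By Szabó's theorem [Sz], the connection of $F$ is the Levi-Civita connection of a Riemannian metric $g$. Parallel transport preserves $F$. The two metrics have the same geodesics and Jacobi operators, so $g$ is complete with nonpositive sectional curvature. The measure $\mathfrak m$ is parallel, hence a constant multiple of $\mathrm{vol}_g$.

Identify $M$ with the Euclidean space $(V,g_o)$ through $\exp_o$. Then $r=F_o(x)$, and we may take $d\mathfrak m=J\,dx$, where $J$ is the Jacobian of $\exp_o$. The holonomy group $G$ is compact and preserves $F_o$. Gradients and unlabelled divergences below are Euclidean.

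By the de Rham and Berger–Simons theorems [Si], $(M,g)$ is a product of factors of three kinds, and $G$ splits accordingly. In the tangent space $V_i$ of each factor we choose a subspace $\mathfrak a_i$ and positive roots $\alpha$ with multiplicities $m_\alpha$.

- For the Euclidean factor, $\mathfrak a_i=V_i$ and there are no roots.
- For a factor whose holonomy is transitive on spheres, $\mathfrak a_i$ is a line. It has one positive root, of multiplicity $\dim V_i-1$.
- Every other factor is a symmetric space of noncompact type, with holonomy the isotropy representation. Here $\mathfrak a_i$ is tangent to a maximal flat and carries the restricted roots.

Let $\mathfrak a=\bigoplus\mathfrak a_i$, and let $W$ be the finite group generated by the reflections in the roots. Let
$$\mathfrak c=\{a\in\mathfrak a:\langle\alpha,a\rangle\ge0\text{ for all }\alpha>0\}.$$
We use the following standard facts (see [He, Ch. I, §5] for the symmetric factors). Each $G$-orbit meets $\mathfrak c$ exactly once. At interior points of $\mathfrak c$, the normal space of the orbit is $\mathfrak a$. Elements of $W$ are restrictions of elements of $G$. Finally,
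$$\int_Vf\,dx=c\int_G\int_{\mathfrak c}f(ka)\,d\nu(a)\,dk,\qquad d\nu=\prod_{\alpha>0}\langle\alpha,a\rangle^{m_\alpha}da,\qquad\sum_{\alpha>0} m_\alpha=n-\dim\mathfrak a.\tag{11}$$

It follows that the gradient of a $G$-invariant function is tangent to $\mathfrak a$ along $\mathfrak a$, and tangent to each wall $\alpha^\perp$ along that wall. Also, if $f$ is differentiable, convex and invariant under the reflection in $\alpha$, then
$$\langle\alpha,a\rangle\ge0\ \Longrightarrow\ \langle\alpha,\nabla f(a)\rangle\ge0.\tag{12}$$

**Lemma 3.** Let $k\in G$ and $x,z\in k\mathfrak c$. Then $(d\exp_o)_xz$ is the parallel transport of $z$ along $t\mapsto\exp_o(tx)$, and $dJ_x(z)\ge0$.

*Proof.* We argue factor by factor. The Euclidean factor is trivial. In a transitive factor, $x$ and $z$ lie on one ray, and the Jacobian is nondecreasing along rays by Rauch comparison. In a symmetric factor, $x$ and $z$ are tangent to a common flat, and the Jacobian at $ka$ is $\prod(\sinh\langle\alpha,a\rangle/\langle\alpha,a\rangle)^{m_\alpha}$. Each term is nondecreasing along $a+ta'$ for $a,a'\in\mathfrak c$. ∎

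Call a $C^1$ field $X$ on $V\setminus0$ *aligned* if it is $G$-equivariant and $X(\mathfrak c\setminus0)\subset\mathfrak c$. By Lemma 3, an aligned field, regarded as a field on $M$, satisfies
$$\hat F(X)=\hat F_o(X),\qquad\operatorname{div}_{\mathfrak m}X\ge\operatorname{div}X.\tag{13}$$

## 5. Proof of Theorem B

### Part 1

By parallel transport, $F$ is reversible if and only if $F_o$ is. The S-curvature vanishes, so (H) holds, and Theorem A settles the reversible case.

Otherwise, choose $\chi$ and $Z$ as in Lemma 2, with $\chi$ and the solution of the Poisson equation $G$-invariant. Extend $Z$ to $V$ with homogeneity one. Then $Z$ is equivariant and tangent to $\mathfrak a$. The function $\langle\alpha,Z(a)\rangle$ is Lipschitz on $\mathfrak a$ and vanishes on $\alpha^\perp$, so $|\langle\alpha,Z(a)\rangle|\le C|\langle\alpha,a\rangle|$.

Thus $Y=(x+sZ)/F_o(x)$ is aligned for small $s$. By (13), the bracket in (5), with $a=1$, is at least
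$$r^\beta\big[p+ps(1-\chi)-(p-1)\hat F_o(Y)^{p'}\big].$$
As in Lemma 2, $\hat F_o(Y)\le1-c+O(s)$ over $\operatorname{supp}\chi$, and $\hat F_o(Y)\le1+O(s^2)$ everywhere. So the bracket is at least $(1+s)r^\beta$ for small $s>0$. Hence $\mathsf C(M)>\gamma^p$.

### Part 2

Let $\beta=-p$ and $p<n$. We construct a nearly optimal field on $V$ and prove that it is aligned.

For $q\ge2$, put
$$h(\xi)=\big(\tfrac12F_o^*(\xi)^q+\tfrac12F_o^*(-\xi)^q\big)^{1/q},\qquad\mathcal A=\nabla(h^p/p).$$
Then $h$ is an even $G$-invariant norm with $2^{-1/q}H_o\le h\le H_o$. Away from $0$, $\mathcal A$ is smooth and $D\mathcal A$ is positive definite.

Minimize $\int_\Sigma h(dU)^pd\mu$ over $G$-invariant $U$ that are homogeneous of degree $-\gamma$, with $U|_\Sigma\in W^{1,p}$ and $\int_\Sigma|U|^pd\mu=1$. Rellich's theorem gives a minimizer $U\ge0$. By density, the minimum $\lambda$ satisfies $\lambda\ge2^{-p/q}\Lambda>0$.

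By averaging over $G$, the Euler–Lagrange identity holds for all test functions homogeneous of degree $-\gamma$. Apply it to $\int_0^\infty s^{\gamma-1}\psi(sx)\,ds$, with $\psi\in C_c^\infty(V\setminus0)$. Since $(\gamma+1)p=n$, polar coordinates give
$$-\operatorname{div}\mathcal A(\nabla U)=\lambda F_o^{-p}U^{p-1}\quad\text{weakly in }V\setminus0 .$$
This equation has $p$-Laplacian structure and a locally bounded potential. Its nonzero nonnegative solutions are locally bounded and positive [Se], and of class $C^{1,\alpha}_{\rm loc}$ [T]. Since $\langle\nabla U,x\rangle=-\gamma U\ne0$, the equation is nondegenerate, so $U$ is smooth.

With $\varphi=-\log U$ and $X=\mathcal A(\nabla\varphi)$, the equation reads
$$\operatorname{div}X-(p-1)h(\nabla\varphi)^p=\lambda F_o^{-p}.\tag{14}$$

**Lemma 4.** $X$ is aligned.

*Proof.* We use a two-point maximum principle, in the spirit of [Ko]. All functions are restricted to $\mathfrak a$.

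Let $\alpha_i$ be the simple roots, and let $\Pi$ be the closed convex cone they span. Write $x^+$ for the $W$-conjugate of $x$ in $\mathfrak c$. We recall three facts from [Hu, Ch. 1]: $x^+-x\in\Pi$; $\langle\alpha_i,\alpha_j\rangle\le0$ for $i\ne j$; and the stabilizer $W_a$ of $a\in\mathfrak c$ is generated by the simple reflections fixing $a$.

It suffices to prove
$$\varphi(a)\le\varphi(b)\qquad\text{for }a\in\mathfrak c\setminus0,\quad b\in a+\Pi .\tag{15}$$
Indeed, (15) gives $\nabla\varphi(a)\in\mathfrak c$, and $\mathcal A(\mathfrak c)\subset\mathfrak c$ by (12).

Suppose that the supremum $m$ of $\varphi(a)-\varphi(b)$ over these pairs is positive. The difference is invariant under simultaneous dilation, $|a|\le|b|$, and $\varphi=\gamma\log|x|+O(1)$ with $\gamma>0$. So $m$ is attained at some pair $(a,b)$. Replacing $b$ by $b^+$, we assume $b\in\mathfrak c$. Write
$$b-a=\sum_{i\in I}c_i\alpha_i\quad(c_i>0,\ I\ne\emptyset),\qquad E=\operatorname{span}\{\alpha_i:i\in I\}.$$

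*Step 1: the walls through $a$.* If $j\notin I$ and $\alpha_j\perp a$, then
$$0\le\langle\alpha_j,b\rangle=\sum_{i\in I} c_i\langle\alpha_j,\alpha_i\rangle\le0.$$
So $\alpha_j\perp b$ and $\alpha_j\perp E$. Hence $W_a=W_1\times W_2$, where $W_1$ is generated by reflections in roots lying in $E$, and $W_2$ fixes $b$ and every point of $E$. Every root orthogonal to $a$ is proportional to a $W_a$-conjugate of a simple root orthogonal to $a$. It therefore lies in $E$ or is orthogonal to $b$.

*Step 2: variations.* Let $z\in\mathfrak a$ and $e\in E$ be small. Then $(a+z+e)^+=a+w_1w_2(z+e)$ for some $w_i\in W_i$. The vector
$$w_2(b+z)-(a+z+e)^+=b-a+(w_2z-w_1w_2z)-w_1e$$
lies in $E$ and is close to $b-a$, so it lies in $\Pi$. By $W$-invariance of $\varphi$,
$$\varphi(a+z+e)-\varphi(b+z)\le m,$$
with equality at $z=e=0$. Consequently
$$\nabla\varphi(a)=\nabla\varphi(b)=:\xi\perp E,\qquad D^2\varphi(a)\le D^2\varphi(b),\qquad D^2\varphi(a)|_E\le0.\tag{16}$$
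Also $\varphi(b+t\alpha)\ge\varphi(b)$ for $\alpha>0$ and $t\ge0$. Hence $\xi\in\mathfrak c$, and $D^2\varphi(b)(\alpha,\alpha)\ge0$ whenever $\alpha\perp\xi$. Note that $\xi\ne0$, since $\langle\xi,a\rangle=\gamma$.

*Step 3: $\operatorname{div}X(a)\le\operatorname{div}X(b)$.* By (11), on $\mathfrak a\setminus0$,
$$\operatorname{div}X=\operatorname{tr}_{\mathfrak a}\big(D\mathcal A(\nabla\varphi)D^2\varphi\big)+\sum_{\alpha>0}m_\alpha T_\alpha,\qquad T_\alpha(x)=\frac{\langle\alpha,X(x)\rangle}{\langle\alpha,x\rangle}.$$
Each $T_\alpha$ extends smoothly across $\alpha^\perp$, where its numerator vanishes. By (16), the trace term at $a$ is at most that at $b$. We split the roots into two groups.

First let $\alpha\perp\xi$. Then $\mathcal A(\xi)\perp\alpha$. Also $D\mathcal A(\xi)$ commutes with the reflection in $\alpha$, so $D\mathcal A(\xi)\alpha=k_\alpha\alpha$ with $k_\alpha>0$. For $x\in\{a,b\}$ this gives
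$$T_\alpha(x)=\begin{cases}0,&\langle\alpha,x\rangle\ne0,\\ k_\alpha|\alpha|^{-2}D^2\varphi(x)(\alpha,\alpha),&\langle\alpha,x\rangle=0.\end{cases}$$
Thus $T_\alpha(b)\ge0$. If $\alpha\not\perp a$ or $\alpha\in E$, then $T_\alpha(a)\le0$. Otherwise $\alpha$ is orthogonal to both $a$ and $b$ by Step 1, and the Hessian comparison in (16) applies. In every case $T_\alpha(a)\le T_\alpha(b)$.

The remaining roots have $\langle\alpha,\xi\rangle>0$. Neither $a$ nor $b$ lies on their walls, since $\nabla\varphi$ is tangent to walls. At $x\in\{a,b\}$ their total contribution is
$$\Psi(x)=\sum_{\langle\alpha,\xi\rangle>0}m_\alpha\frac{\langle\alpha,\mathcal A(\xi)\rangle}{\langle\alpha,x\rangle}.$$
The numerators are nonnegative, so $\Psi$ is convex on the cone where the denominators are positive. For $i\in I$, the reflection in $\alpha_i$ fixes $\xi$ and $\mathcal A(\xi)$, and so preserves $\Psi$. By (12), $\langle\nabla\Psi(a),b-a\rangle\ge0$. Convexity gives $\Psi(a)\le\Psi(b)$, which completes Step 3.

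*Step 4: contradiction.* By (14), (16) and Step 3, $F_o(a)\ge F_o(b)$. But $F_o^2$ is strictly convex and $W$-invariant, and $b\ne a$. So (12) gives $F_o(b)>F_o(a)$. This contradiction proves (15). ∎

Since $h\le H_o$, we have $\hat F_o(X)^{p'}\le h(\nabla\varphi)^p$. Lemma 4, (13) and (14) now give
$$\operatorname{div}_{\mathfrak m}X-(p-1)\hat F(X)^{p'}\ge\lambda r^{-p}.$$
Apply (5) with $a=1$ and $Y=\gamma^{1-p}r^{p-1}X$. This yields $\mathsf C(M)\ge\lambda\ge2^{-p/q}\Lambda$. Letting $q\to\infty$ and using Lemma 1 gives $\mathsf C(M)=\Lambda$. ∎

## 6. Proof of Theorem C

Let $L\subset V$ be a $G$-invariant convex body with $0$ in its interior. Extend its support function $h_L$ to $T^*M$ by parallel transport, and put $\kappa=(|L|/|K|)^{1/n}$.

**Proposition 5.** Let $\beta$ be in the range of Theorem C. For Lipschitz $u\ge0$ with $u^p\in C_c^1(M\setminus\{o\})$,
$$\int r^{\beta+p}h_L(-du)^p\,d\mathfrak m\ge\kappa^p\gamma^p\int r^\beta u^p\,d\mathfrak m.$$

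*Proof. Reduction.* Let $\ell\ge0$ be the support function of $L\cap\mathfrak c$ in $\mathfrak a$. Fix $k\in G$ and put $w(a)=(uJ^{1/p})(ka)$. By Lemma 3, for $a\in\mathfrak c$,
$$\ell(-dw_a)\le\big(J^{1/p}h_L(-du)\big)(ka).$$
By (11), it suffices to prove
$$\int_{\mathfrak c}F_o^{\beta+p}\ell(-dw)^p\,d\nu\ge\kappa^p\gamma^p\int_{\mathfrak c}F_o^\beta w^p\,d\nu.$$
The measure $\nu$ is homogeneous of degree $n$. Let $\mu'$ be its cone probability measure on $\Sigma\cap\mathfrak c$. Average along rays in $\mathfrak a$, using (7) and the regularization after it, and write $U=P^{-\gamma}$. It then suffices to show
$$\int P^{-\beta-p}\ell(dP)^p\,d\pi\ge\kappa^p\int P^{-\beta}d\pi,\qquad d\pi=P^{-n}d\mu',\tag{17}$$
for every positive $P\in C^1(\mathfrak a\setminus0)$ homogeneous of degree one. Scale $P$ so that $\pi$ is a probability measure. Then $B=\{P\le1\}\cap\mathfrak c$ satisfies $\nu(B)=\nu(K\cap\mathfrak c)$.

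*A weighted Wulff inequality.* We claim that
$$\int\ell(dP)\,d\pi\ge\kappa.\tag{18}$$
This is a case of the inequality of [CRS]. We include a derivation by the method of [MR].

The density of $\nu$, raised to the power $1/(n-\dim\mathfrak a)$, is a geometric mean of nonnegative linear functions on $\mathfrak c$. It is therefore concave. Borell's theorem [Bo] then gives
$$\nu(B_1+B_2)^{1/n}\ge\nu(B_1)^{1/n}+\nu(B_2)^{1/n}$$
for nonempty compact $B_1,B_2\subset\mathfrak c$. (If $\mathfrak a=V$, this is the Brunn–Minkowski inequality.) With (11), we get
$$\nu\big(B+t(L\cap\mathfrak c)\big)\ge\nu(B)(1+t\kappa)^n.$$
On the other hand, every nonzero $x$ in this sum lies in $\mathfrak c$ and satisfies $P(x)\le1+t\ell(dP_x)+o(t)$, uniformly as $t\downarrow0$. Since $dP$ is homogeneous of degree zero,
$$\nu\big(B+t(L\cap\mathfrak c)\big)\le\nu(B)\int\big(1+t\ell(dP)+o(t)\big)^nd\pi.$$
Comparing first-order terms proves (18).

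*Conclusion.* Since $\int P^nd\pi=1$, we have $\int P^sd\pi\le1$ for $0\le s\le n$. Our assumptions put both $s=-\beta$ and $s=(\beta+p)/(p-1)$ in this interval. So the right side of (17) is at most $\kappa^p$. By (18) and Hölder's inequality,
$$\kappa^p\le\int P^{-\beta-p}\ell(dP)^pd\pi\,\Big(\int P^{\frac{\beta+p}{p-1}}d\pi\Big)^{p-1}\le\int P^{-\beta-p}\ell(dP)^pd\pi.$$
This proves (17). ∎

**The two inequalities.** For (4), apply Proposition 5 to $|u|$ with $L=\operatorname{conv}(K\cup-K)$, for which $h_L=H$.

For (3), apply it to $u_+$ with $L=-K$ and to $u_-$ with $L=K$. In both cases $\kappa=1$. Moreover $F^*(du)=h_{-K}(-du_+)$ on $\{u>0\}$, and $F^*(du)=h_K(-du_-)$ on $\{u<0\}$. Adding the two inequalities gives (3). Since $F^*(dr)=1$, the functions $-u_T$ from (9) with $U=r^{-\gamma}$ show that (3) is sharp.

**Failure for $-n<\beta<-p$.** Let $S=\{x_i\ge0,\ \sum x_i\le1\}\subset\mathbb R^n$. Take smooth strongly convex bodies $K_j\to S$ containing $S$ in their interiors, with gauges $F_j$. Let $u=\phi(\sum x_i)\zeta(x)$. Here $\phi$ is smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and $\zeta\in C_c^\infty$ equals $1$ near $2S$.

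On the closed positive orthant, $F_j^*(du)\to0$. Off the orthant, $F_j^{\beta+p}\to0$. Everywhere, $F_j^{\beta+p}\le C|x|^{\beta+p}$, which is locally integrable. By dominated convergence, $\int F_j^{\beta+p}F_j^*(du)^pdx\to0$. But $\int F_j^\beta|u|^pdx\ge|S|$, so (3) fails for large $j$.

**Failure for $(\beta+1)^2>(n-1)(p-1)$.** Let $\mathbb B$ be the Euclidean unit ball and $e$ a unit vector. Let $F$ and $P$ be the gauges of $\mathbb B+se$ and $\mathbb B+\tau se$, with $s$ small. Testing (3) with (9) and $U=P^{-\gamma}$ would give
$$I:=\int(f_1^{\beta+p}f_2^p-f_1^\beta)\,d\pi\ge0,\qquad f_1=F/P,\quad f_2=F^*(-dP),$$
where $\pi$ is the cone probability measure on $\{P=1\}$.

Parametrize this sphere by its unit normal $\theta$, and put $z=\langle\theta,e\rangle$. With $d\theta$ the uniform probability measure,
$$d\pi=(1+\tau sz)\,d\theta,\qquad f_1=1+(\tau-1)sz+O(s^2),\qquad f_2=\frac{1-sz}{1+\tau sz}.$$
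We have $\int f_2\,d\pi=1$. Also $\int f_1^{-n}d\pi=1$, because the two balls have equal volume. So we may add $\frac pn(f_1^{-n}-1)-p(f_2-1)$ to the integrand of $I$, which cancels its linear terms. Taylor expansion then gives
$$I=\frac{ps^2}{2n}\,\mathcal Q(\tau-1,-\tau-1)+O(s^3),$$
where
$$\mathcal Q(a,b)=(2\beta+p+n)a^2+2(\beta+p)ab+(p-1)b^2.$$
The determinant of $\mathcal Q$ is $(n-1)(p-1)-(\beta+1)^2<0$, so $\mathcal Q$ is negative on an open set of lines through the origin. The vectors $(\tau-1,-\tau-1)$ meet all such lines but one. Hence $I<0$ for a suitable $\tau$ and small $s$, and (3) fails. ∎
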